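\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\FA}{FA}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\m}{\mathfrak m}
\newcommand{\Sp}{\mathbf S}
\newcommand{\R}{\mathbf R}

\begin{document}
\title[Minimal $2$-Spheres of Bounded Area]{Minimal $2$-Spheres of Bounded Area in $n$-manifolds with Positive Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed $n$-manifold with $R\geq 1$, $\Ric\geq-\epsilon(n)$ and unit balls of volume at least $v$ contains a branched minimal $2$-sphere of area at most $A(n,v)$. Nothing is assumed about its topology or diameter. We also bound the least area of a minimal $2$-sphere in every non-aspherical manifold of bounded curvature and diameter, with no assumption on the volume. In both settings the least area of a non-contractible sphere can be arbitrarily large.
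\end{abstract}
\maketitle

\section{Introduction}

In what follows $(M^n,g)$ is a closed connected Riemannian manifold with $n\geq 3$ and scalar curvature $R$. A \emph{minimal sphere} is a non-constant harmonic map $\Sp^2\to M$, that is, a branched conformal minimal immersion. Areas are counted with multiplicity. Set
\[
\m(M,g):=\inf\{\operatorname{Area}(u): u \text{ is a minimal sphere in } M\},
\]
with $\m=\infty$ if there is none.

In dimension three, scalar curvature controls the area of minimizing spheres \cite{BBN}, of minimizing projective planes \cite{BBEN} and of min-max spheres \cite{MN}. J. Zhu carried the first of these results to higher dimensions.

\begin{theorem}[\cite{Zhu}]
If $M^n$ is oriented, $n\leq 7$, $R\geq 2$, and $M$ maps to $\Sp^2\times T^{n-2}$ with nonzero degree, then $M$ contains a non-contractible sphere of area at most $4\pi$.
\end{theorem}

He observed that some topological hypothesis is necessary, as the products $\Sp^2(r)\times\Sp^{n-2}$ with $n\geq5$ and $r\to\infty$ show. He also asked for higher-dimensional counterparts of the other two results. These products do contain small minimal spheres, namely great spheres in the second factor, which are contractible and unstable. So one may ask whether $R\geq1$ bounds $\m(M,g)$ on \emph{every} manifold. This is the genus zero form of Gromov's conjecture on minimal surfaces of bounded area \cite[Section 3]{Gro17}. Our main result gives such a bound under two auxiliary assumptions.

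\begin{theorem}\label{main1}
For each $n\geq3$ there is $\epsilon(n)>0$ with the following property. If
\[
R\geq 1,\qquad \Ric\geq-\epsilon(n),\qquad \vol B(x,1)\geq v>0\quad\text{for all }x\in M,
\]
then $\m(M,g)\leq A(n,v)$.
\end{theorem}

The diameter is unrestricted here, so these manifolds do not form a precompact class. Our second result goes in the other direction and allows arbitrary collapse.

\begin{theorem}\label{main2}
If $|\sec|\leq1$, $\diam M\leq D$ and $M$ is not aspherical, then $\m(M,g)\leq A(n,D)$.
\end{theorem}

By \cite{OAI}, Theorem \ref{main2} applies to every $M$ that admits positive scalar curvature. The two theorems together give a partial Riemannian analogue of Mori's degree bound for rational curves on Fano manifolds \cite{Mori}.

\begin{corollary}\label{cor}
Suppose $\Ric\geq n-1$. If $\sec\leq K$, then $\m(M,g)\leq A(n,K)$. If the universal cover has volume at least $v$, then $\m(M,g)\leq A(n,v)$.
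\end{corollary}

\begin{remark}
In neither theorem can we ask for a non-contractible sphere. For Theorem \ref{main1} this is shown by Zhu's products. For Theorem \ref{main2}, take the circle bundle over $\Sp^2\times\Sp^2$ with Euler class $(p,q)$, where $p,q>0$ are coprime. If the fibres are short enough, the connection metric has $R\geq 1$ and uniformly bounded curvature and diameter. A non-contractible sphere projects to a nonzero multiple of the class $(q,-p)$, so its area is at least $4\pi(p+q)$.
\end{remark}

\begin{remark}
These results fall short of the question above. We do not prove a bound in terms of scalar curvature alone. Our constants come from compactness arguments and are not sharp.
\end{remark}

Recent work around Zhu's theorem removes its dimension restriction \cite{BZ}, bounds stable $2$-systoles under topological hypotheses \cite{Str,CHZ}, and treats K\"ahler metrics \cite{Tsi}. The codimension-two width theorem \cite{OAI} needs no topological hypothesis, but it controls diameters and not areas. Sacks and Uhlenbeck \cite{SU} found a minimal sphere in every non-aspherical closed manifold, with no bound on its area.

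Torical symmetrization is unavailable to us, since $M$ may be simply connected. To prove Theorem \ref{main1} we assume that $\m(M,g)$ is very large and build a complex $K$ out of short paths in $M$, whose triangles are contractible within a bounded distance. Each such triangle bounds a disc of bounded area. As there is no small minimal sphere, the discs extend over all higher simplices, so the fundamental class of $M$ survives in $K$. On the other hand, positive scalar curvature makes the universal covers of large balls look at most $(n-1)$-dimensional. This kills the fundamental class in each local cover. The extension over higher simplices can travel arbitrarily far in $M$, so that local statement is not yet a contradiction. We make it global by averaging over the deck groups, which are amenable.

Several ideas are borrowed. Extension over skeleta is Gromov's filling technique \cite{Gro83}, which Nabutovsky and Rotman used to bound minimal surfaces by filling functions \cite{NR}. Amenable averaging comes from \cite{Gro82}, and the loss of dimension in Ricci limits of positive scalar curvature is in the spirit of \cite{WXZZ}. The induction on volume ratios in Section 3 follows the pattern of quantitative stratification \cite{CN}. Theorem \ref{main2} rests on the collapsing theory of \cite{Fuk,CFG}. The special role of $\pi_2$ in that theory is familiar from \cite{PT}.

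Section 2 contains the extension argument and Section 3 the area bound for discs. Theorems \ref{main1} and \ref{main2} are proved in Sections 4 and 5.

\section{Extension over Small Triangles}

In this section we draw the topological consequence of a lower bound for $\m=\m(M,g)$. For a Lipschitz loop $\gamma$, let $\FA(\gamma)$ be the infimum of the areas of Lipschitz discs bounded by $\gamma$. It is subadditive under products and invariant under conjugation by paths.

A \emph{family} is a continuous map from a compact polyhedron to $W^{1,4}(\Sigma,M)$, where $\Sigma$ is $\Sp^2$ or a convex polygon. Area is continuous on this space. A small perturbation makes a family piecewise smooth without changing a prescribed base point or piecewise smooth boundary values. We make this perturbation tacitly before precomposing with piecewise smooth homotopies.

\begin{lemma}\label{contract}
Let $0<a<\m$.
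\begin{enumerate}
\item A family of based maps $(\Sp^2,*)\to(M,x)$ of area $<a$ is null-homotopic through based maps of area $<a$.
\item Let $P$ be a convex polygon and $\gamma:\partial P\to M$ piecewise smooth. A family of extensions of $\gamma$ to $P$ of area $<a/2$ is null-homotopic through extensions of area $<3a/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that the maps $u_z$ are smooth. As in \cite{CM}, uniformize the metrics $u_z^*g+\delta g_{\Sp^2}$ continuously in $z$. Scaling the Beltrami coefficients to zero joins the uniformizing diffeomorphisms to the identity, and reparametrization preserves area. Taking $\delta$ small, we may therefore assume that all energies are less than some $a'<a$.

Consider the functionals $E_\alpha(u)=\int(1+|du|^2)^\alpha$ of \cite{SU}. For $\alpha$ close to $1$, our family lies in $\{E_\alpha<4\pi+2a'\}$. This set then contains no non-constant critical point. Otherwise the energy gap and the convergence theorem \cite[Theorems 3.3 and 4.7]{SU} would produce, as $\alpha\to1$, a minimal sphere of area at most $a'$. By the Palais--Smale condition and \cite[Theorem 2.6]{SU}, the family deforms inside this set to a family of constant maps. All areas stay below $a$, and we may smooth the deformation.

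To keep the base point fixed, collapse the parallels of a small cap around $*$, which gives a map $\Sp^2\to\Sp^2\vee[0,1]$. On the interval, run back along the track of the base point. This adds no area. The final maps factor through paths starting at $x$, and we contract these paths.

(2) Fix a member $u_0$ of the family. Each member $u$ defines a sphere $u\cup u_0$ of area $<a$ on the double $P\cup_{\partial}P$, based at a vertex. Push a fold across the second copy of $P$. This deforms the inclusion of the first copy, relative to the boundary, into the second copy with the whole double attached at the base point. During the deformation the first copy is covered once and the second at most twice. Compose with $u\cup u_0$, and then contract the attached spheres by (1).
\end{proof}

\begin{proposition}\label{extend}
For each $d$ there is $c(d)$ with the following property. Let $K$ be a $\Delta$-complex of dimension at most $d$ with a subcomplex $K_0$. Let $F:K^{(1)}\cup K_0\to M$ be piecewise smooth on edges and smooth on the simplices of $K_0$. Suppose that the boundary of every triangle has $\FA<b$, where $c(d)b<\m$. Suppose also that on the simplices of $K_0$ the Lipschitz constant of $F$ is sufficiently small in terms of $b$ and $d$. Then $F_*:H_*(K_0;\R)\to H_*(M;\R)$ factors through $H_*(K;\R)$.
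\end{proposition}

\begin{proof}
Pass to the barycentric subdivision and compose $F$ with the last-vertex map. Every new triangle goes to an old one or to a degenerate one. We may thus assume that each vertex has a label $t\in\{0,\dots,d\}$, and that the vertices of a simplex have distinct labels.

For a $q$-simplex $\sigma$ with $q\geq2$, let $P_\sigma$ be the convex polygon spanned by the points $(t,t^2)$, where $t$ runs over the labels of $\sigma$. Let $Z_\sigma$ be its secondary polytope, the associahedron \cite[Chapter 7]{GKZ}. It has dimension $q-2$. Its faces correspond to dissections of $P_\sigma$ along diagonals into polygons $P_{\tau_1},\dots,P_{\tau_k}$. Such a face is canonically $Z_{\tau_1}\times\dots\times Z_{\tau_k}$, compatibly with further dissection.

Build a complex $K^\sharp$ from $K^{(1)}$ by attaching one $q$-cell $Z_\sigma\times P_\sigma$ for each such $\sigma$. The part $Z_\sigma\times\partial P_\sigma$ is attached to the corresponding edges of $\sigma$ by projection to $\partial P_\sigma$. For $z=(z_1,\dots,z_k)\in\partial Z_\sigma$ and $y\in P_{\tau_i}$, the point $(z,y)$ is attached to the point $(z_i,y)$ of the cell of $\tau_i$.

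There is a map $\theta:K^\sharp\to K$, equal to the identity on $K^{(1)}$, such that each $\theta(z,\cdot)$ is a piecewise linear section of the affine projection $\sigma\to P_\sigma$. Indeed, sections form a convex set, so we can extend from $\partial Z_\sigma$ to $Z_\sigma$ by coning. We let these choices depend only on the labels.

The cell of $\sigma$ maps to $\sigma$ with degree $\pm1$. This is clear for $q=2$. For $q\geq3$, let $\tau$ be a facet of $\sigma$. The only part of the boundary of the cell that reaches the interior of $\tau$ is one copy of $Z_\tau\times P_\tau$, over the dissection cutting off the vertex missing from $\tau$. The claim follows by induction. Consequently $\theta$ is an isomorphism on cellular chains, and so is its restriction $K_0^\sharp\to K_0$.

It remains to extend $F\circ\theta$ from $K^{(1)}\cup K_0^\sharp$ to $K^\sharp$. Put $b_2=b$ and $b_q=3(q-1)b_{q-1}$. We require each $q$-cell to be mapped as a family, parametrized by $Z_\sigma$, of polygons of area $<b_q$. This holds on $K_0^\sharp$ by the smallness assumption, and can be arranged for $q=2$ by hypothesis. For $q\geq3$, a dissection has at most $q-1$ pieces, so the family already defined on $\partial Z_\sigma$ has area $<(q-1)b_{q-1}$. Lemma \ref{contract}(2) extends it over $Z_\sigma$ with area $<b_q$, provided that $c(d)=b_d/b$.
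\end{proof}

\section{Filling Loops with Discs}

In this section $\Ric\geq-(n-1)$ on $M$, and all unit balls have volume at least $v$. An \emph{$(x,r)$-loop} is a loop based at $x$, of length at most $r$, which is contractible in $B(x,r)$. Our aim is to bound $\FA$ on such loops.

Let $V(r)$ be the volume of the hyperbolic $r$-ball. We use the following facts about sequences of $n$-manifolds with a lower Ricci bound and about their limits. All of them are local and hold on balls with compact closure, so they apply in universal covers of balls.
\begin{itemize}
\item Without collapse, volume converges. The singular set of the limit has Hausdorff dimension at most $n-2$, and off it the volume density is $1$. A collapsed limit has Hausdorff dimension at most $n-1$ \cite{CC97}.
\item If the lower Ricci bounds tend to $0$, and the balls around a point of the limit have volume $ct^n$ for all radii $t$, with $c>0$, then the limit is a metric cone with that vertex \cite{CC96,CC97}.
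\item (Segment inequality \cite{CC96}.) Choose two points independently and uniformly from subsets of volume at least $c\delta^n$ of a ball of radius $2\delta\leq1$. The segment joining them has expected length at most $C(n,c)\delta^{1-n}\vol E$ inside a given set $E$.
\item (Canonical Reifenberg theorem \cite[Theorem 7.10]{CJN}, combined with \cite{Col}.) There are $\epsilon_n,c_n>0$ such that the following holds if $r\leq\epsilon_n$ and $\vol B(x,r)\geq(1-\epsilon_n)V(r)$. After rescaling $c_nr$ to $1$, there is a diffeomorphism $u$ from $B(x,1)$ onto an open set containing $B(0,\frac12)\subset\R^n$, with
\begin{equation}\label{chart}
u(x)=0,\qquad |du|\leq2,\qquad |u(y)-u(z)|\geq\tfrac12\, d(y,z)^{1+\frac1{2n}}.
\end{equation}
\end{itemize}

We also need a counting argument as in \cite{And}. Let $r\leq1$, and let $\hat x$ be a lift of $x$ to the universal cover of $B(x,r)$. If $q\in M$ has $k$ lifts in $B(\hat x,r/2)$, then every point of $B(q,r/2)$ has at least $k$ lifts in $B(\hat x,r)$. Volume comparison gives
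\begin{equation}\label{count}
k\leq C(n,v).
\end{equation}

We begin with almost Euclidean balls.

\begin{lemma}\label{reif}
In a ball $B(x,r)$ satisfying the hypotheses of the canonical Reifenberg theorem, every loop at $x$ of length at most $c_nr/100$ has $\FA\leq C(n)r^2$.
\end{lemma}

\begin{proof}
Rescale as in \eqref{chart}, put $w=u^{-1}$, and parametrize the loop $\gamma$ by $\R/\mathbf Z$ with constant speed. If $E\subset B(0,\frac12)$ has diameter at most $C2^{-k}$, a change of variables and \eqref{chart} give
\begin{equation}\label{minors}
\int_E|\Lambda^2dw|=\int_{w(E)}|\Lambda^{n-2}du|\leq C\vol w(E)\leq C2^{-k(n-1/2)}.
\end{equation}

For $k\geq4$ and $0\leq i<2^k$, choose independent uniformly distributed points in the Euclidean balls $B(u\gamma(i2^{-k}),2^{-k})$. For each $k$ they span a closed polygon $\Pi_k$. Fill $\Pi_4$ by a fan of triangles, and join $\Pi_k$ to $\Pi_{k+1}$ by $3\cdot2^k$ triangles. Each triangle of level $k$ has three independent vertices and lies in a fixed set $E$ as above.

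One of any three barycentric coordinates is at least $1/3$. Hence the point of the triangle with given barycentric coordinates has probability density at most $C2^{kn}$. By \eqref{minors}, the expected area of the image of the triangle under $w$ is at most
\[
C\,2^{-2k}\,2^{kn}\,2^{-k(n-1/2)}=C2^{-3k/2}.
\]
Summing over all triangles, we find a choice of points with $\FA(w\Pi_k)\leq C$ for every $k$. Finally, $\Pi_k$ and $u\gamma$ bound an annulus of Euclidean area $O(2^{-k})$ in a fixed compact set on which $w$ is smooth. Letting $k\to\infty$ proves the lemma.
\end{proof}

The next lemma passes across a bounded range of scales.

\begin{lemma}\label{finite}
Let $0<\delta\leq\min\{1,\rho\}$. If every $(y,\delta)$-loop with $y\in B(x,\rho)$ has $\FA\leq a$, then every $(x,\rho)$-loop has $\FA\leq Na$. Here $N$ depends only on $n$, $v$, and upper bounds for $\rho$ and $\rho/\delta$.
\end{lemma}

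\begin{proof}
Put $t=\delta/100$ and take a maximal $t$-separated set $S\subset B(x,\rho)$. For $p,q\in S$, consider the paths from $p$ to $q$ of length at most $3t$. Choose one in each of their homotopy classes in $B(p,10t)$. By \eqref{count} and volume comparison, these paths are the edges of a graph of bounded size. Attach a $2$-cell along every closed path of at most three edges which is a $(p,\delta)$-loop. This gives a $2$-complex $X$ from a finite list.

Join each point of $B(x,\rho)$ to a nearest point of $S$ by a segment. A path of length at most $t$ then determines an edge of $X$. Cutting an $(x,\rho)$-loop $\gamma$ into at most $\rho/t+1$ such paths gives an edge loop $\omega$ with $\FA(\gamma)\leq\FA(\omega)+(\rho/t+1)a$.

Triangulate a Lipschitz null-homotopy of $\gamma$ in $B(x,\rho)$ very finely. Over each of the arcs of $\gamma$, add a fan of triangles whose sides are subarcs. Every triangle determines a $2$-cell of $X$, so $\omega$ is contractible in $X$. Only finitely many pairs $(X,\omega)$ occur. Hence $\omega$ is a product of a bounded number of conjugates of boundaries of $2$-cells.
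\end{proof}

\begin{proposition}\label{fill}
Every $(x,\rho)$-loop in $M$ has $\FA\leq a(n,v,\rho)$.
\end{proposition}

\begin{proof}
Let $\Theta(x,r)=\vol B(\hat x,r)/V(r)$, where the ball lies in the universal cover of $B(x,r)$. For $r'<r$, the corresponding $r'$-ball maps by a local isometry onto the $r'$-ball in the universal cover of $B(x,r)$. Together with Bishop--Gromov, this shows that $\Theta$ is non-increasing in $r$. Moreover $\Theta(x,r)\geq v/V(1)$ for $r\leq1$. Consider the following assertion about our class of manifolds.

\smallskip
\noindent $P(\theta)$: \emph{There is $J$ such that, if $Jr\leq1$ and $\Theta(y,Jr)\geq\theta$ for all $y\in B(x,Jr)$, then every $(x,r)$-loop has $\FA\leq Jr^2$.}
\smallskip

Lemma \ref{reif}, applied in a local universal cover, proves $P(1-\epsilon_n)$. Let $\theta_*$ be the infimum of the positive $\theta$ for which $P(\theta)$ holds. By Lemma \ref{finite} it suffices to show that $\theta_*=0$. Suppose instead that $\theta_*>0$.

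Let $I(x,r)$ be the supremum of $\FA(\gamma')/r'^2$ over all $(x',r')$-loops $\gamma'$ with $x'\in B(x,10r)$ and $r'\leq r/2$. Such suprema are finite, since $M$ is smooth and closed. We claim that for some $j$, independent of $M$, the conditions
\begin{equation}\label{hyp}
jr\leq1,\qquad \Theta(y,jr)\geq\theta_*-1/j\quad\text{for all }y\in B(x,jr)
\end{equation}
imply that every $(x,r)$-loop $\gamma$ satisfies
\begin{equation}\label{rec}
\FA(\gamma)\leq\big(j+\tfrac12I(x,r)\big)r^2 .
\end{equation}

This claim gives $P(\theta_*-1/j)$ with $J=2j+20$, which is a contradiction. Indeed, let $I^*$ be the supremum of $\FA/r'^2$ over $(x',r')$-loops with $r'\leq r$ and $d(x,x')\leq20(r-r')$. All these pairs $(x',r')$ satisfy \eqref{hyp} and $I(x',r')\leq I^*$. So $I^*\leq j+I^*/2$.

Suppose then that for each $j$ an $(x_j,r_j)$-loop $\gamma_j$ in some $M_j$ satisfies \eqref{hyp} but not \eqref{rec}. Rescale $r_j$ to $1$, measure all radii in the new metric, and write $I_j=I(x_j,1)$.

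Assume first that, along a subsequence, $\Theta(\cdot,\delta)\geq\theta_*+\eta$ on $B(x_j,2)$ for fixed $\delta,\eta>0$. Then $P(\theta_*+\eta)$ and Lemma \ref{finite} bound $\FA(\gamma_j)$ independently of $j$, which is impossible. Hence there are $y_j\in B(x_j,2)$ and $\delta_j\to0$ with $\Theta(y_j,\delta_j)\to\theta_*$.

Let $(Y_j,\tilde y_j)$ be the universal cover of $B(y_j,j/2)$. For fixed $t$, the volume ratio of $B(\tilde y_j,t)$ lies between $\Theta(y_j,j)$ and $\Theta(y_j,\delta_j)$, so it tends to $\theta_*$. A subsequence of $(Y_j,\tilde y_j)$ therefore converges to a noncollapsed metric cone $(X,y)$. Let $\mathcal S\subset X$ be the set of points of density at most $1-\epsilon_n/2$. It is closed, invariant under dilations, and has $\mathcal H^{n-1}(\mathcal S)=0$. Fix a large integer $m$ and put $\delta=1/m$. We fill $\gamma_j$ in three steps.

\smallskip
\emph{Step 1: moving off $\mathcal S$.}
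Cut $\gamma_j$ at points $p_i$, $i\in\mathbf Z/m$, into arcs of length at most $\delta$. Choose independent uniformly distributed points $a_i\in B(p_i,\delta)$. In the universal cover $W_i$ of $B(p_i,20\delta)$, lift the path formed by a segment from $a_i$ to $p_i$, the $i$-th arc, and a segment from $p_{i+1}$ to $a_{i+1}$. Join the ends of this lift by a segment $\hat\alpha_i$. The projections of the $\hat\alpha_i$ form a loop $\alpha_j$ of length at most $3$. It differs from $\gamma_j$ by one $(p_i,20\delta)$-loop for each $i$, so
\[
\FA(\gamma_j)\leq\FA(\alpha_j)+400\,\delta I_j.
\]
It also lifts to a closed loop in $B(\tilde y_j,3)$.

Cover $\mathcal S\cap\overline{B(y,3)}$ by finitely many open balls of radii $\rho_l<\delta$, with $\sum\rho_l^{n-1}$ as small as we like, and transfer these balls to $Y_j$. By \eqref{count}, the preimage of the doubled $l$-th ball in $B(\hat p_i,10\delta)\subset W_i$ has volume at most $C\rho_l^n$. If the image of $\hat\alpha_i$ meets the $l$-th ball, then $\hat\alpha_i$ either starts in that preimage or has length at least $\rho_l$ in it. By the segment inequality, this has probability at most $C(\rho_l/\delta)^{n-1}$. We can therefore choose the $a_i$ so that the lift of $\alpha_j$ misses all the balls. A subsequence of these lifts converges to a loop $\alpha\subset X\setminus\mathcal S$.

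\smallskip
\emph{Step 2: sliding towards the vertex.}
The dilates $t\alpha$, $\delta\leq t\leq1$, sweep out a compact subset of $X\setminus\mathcal S$. By volume convergence there is a fixed radius at which Lemma \ref{reif} applies, for large $j$, at all points of $Y_j$ near this set. Transfer a fixed, sufficiently fine grid on this annulus to $Y_j$, and fill its cells by that lemma. Join the inner boundary to $\tilde y_j$. We obtain a loop $\beta_j$ at $\tilde y_j$, of length at most $10\delta$, with
\[
\FA(\alpha_j)\leq C'+\FA(\beta_j).
\]
Here $C'$ does not depend on $j$, and filling areas are taken in $M_j$.

\smallskip
\emph{Step 3: the last loop.}
Fix $\lambda=\lambda(n)>10$ with $2(\lambda-10)^n>\lambda^n$. We claim that $\beta_j$ projects to a $(y_j,\lambda\delta)$-loop for large $j$. If not, it defines a nontrivial deck transformation of the universal cover $W$ of $B(y_j,\lambda\delta)$. This transformation moves the base point $\hat y_j$ by at most $10\delta$, and it preserves the fibres of $W\to Y_j$. Thus
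\[
\vol B(\hat y_j,\lambda\delta)\geq2\vol B(\tilde y_j,(\lambda-10)\delta).
\]
Both volume ratios tend to $\theta_*$, which contradicts the choice of $\lambda$.

\smallskip
Altogether $\FA(\gamma_j)\leq C'+(400\delta+\lambda^2\delta^2)I_j$. If $m$ was chosen large enough, this gives \eqref{rec} for large $j$. The claim follows.
\end{proof}

\section{The Case of Positive Scalar Curvature}

In this section we work at a scale where $\Ric\geq-1$ and $R\geq L^2$, with $L$ large. No volume bound is used until the final proof. Call a map $p$ between subsets of a metric space an \emph{$(s,\delta)$-compression} if it moves points by at most $\delta$ and sends every set of diameter at most $s$ to a set of at most $n$ points. It need not be continuous.

\begin{lemma}\label{local}
For every $\delta>0$ there are $s,L>0$, depending only on $n$ and $\delta$, with the following property. If an $n$-manifold $Y$ has $\Ric\geq-1$ and $R\geq L^2$, and $B(y,\frac12)$ has compact closure, then there is an $(s,\delta)$-compression $B(y,\frac1{10})\to Y$.
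\end{lemma}

\begin{proof}
Take counterexamples $(Y_j,y_j)$ with $s=1/j$ and $L=j$, and let $X$ be a limit of the closed balls of radius $1/5$.

Suppose that the sequence does not collapse. Near a regular point we get charts \eqref{chart} at a scale independent of $j$. The preimage of a small coordinate cube is then a Riemannian cube with $R\geq j^2$, whose opposite faces are at distances $d_i$ bounded away from zero. This contradicts Gromov's cube inequality, proved in all dimensions in \cite{WXY}, which states that
\[
\sum_{i=1}^n d_i^{-2}\geq\frac{n\min R}{4\pi^2(n-1)}.
\]

So $X$ has Hausdorff dimension, and hence covering dimension, at most $n-1$. Choose a finite open cover of $X$ of multiplicity at most $n$ and mesh at most $\delta/2$. Choose $\ell>0$ so that every $\ell$-ball lies in a member. For each member, fix a point of $Y_j$ that corresponds to one of its points under a Gromov--Hausdorff approximation. Send $z\in B(y_j,\frac1{10})$ to the point fixed for a member containing the $\ell$-ball around the image of $z$. For large $j$, the members assigned to a set of diameter at most $1/j$ have a common point, so there are at most $n$ of them. This is a contradiction.
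\end{proof}

By the generalized Margulis lemma \cite[Theorem 1]{KW}, there is $\eta=\eta(n)\leq1/100$ such that the image of $\pi_1(B(x,2\eta))$ in $\pi_1(B(x,1))$ is virtually nilpotent whenever $\Ric\geq-1$. Given $x\in M$ and $\rho\geq1$, let $Y$ be the universal cover of $B(x,\rho)$, and let $Y_0$ be a component of the preimage of $B(x,2\eta)$. The stabilizer $\Gamma$ of $Y_0$ in the deck group is a quotient of the image above. In particular $\Gamma$ is amenable. The set $Y_0$ may be unbounded, and we next compress all of it.

\begin{lemma}\label{global}
For every $0<\delta\leq1/100$ there are $s,L>0$, depending only on $n$ and $\delta$, such that $\Ric\geq-1$ and $R\geq L^2$ imply the existence of an $(s,\delta)$-compression $p:Y_0\to Y$. Its values can be taken to lie over a finite subset of $M$.
\end{lemma}

\begin{proof}
Take a maximal $\frac1{50}$-separated set in $Y_0$. By volume comparison it can be coloured with $N=N(n)$ colours, so that points of the same colour are more than $1/4$ apart. Put $t_N=\delta/2$. Going downwards, choose $t_{i-1}\leq t_i/2$ so small that Lemma \ref{local} provides $(t_{i-1},t_i/4)$-compressions. Take $L$ large enough for all $i$. Let $p_i$ be such a compression on each $\frac1{10}$-ball whose centre has colour $i$, and the identity elsewhere.

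A subset of $Y_0$ of diameter at most $t_0$ lies within $\frac1{50}+t_0$ of a centre, say of colour $i$. Its image under $p_{i-1}\cdots p_1$ has diameter at most $t_{i-1}$ and still lies in the $\frac1{10}$-ball around that centre. So $p_i$ reduces it to at most $n$ points, and later maps do not increase this number. Thus $p_N\cdots p_1$ is a $(t_0,\delta/2)$-compression. Finally, move each value to a nearest lift of a finite $\delta/2$-net of $M$.
\end{proof}

Define a $\Delta$-complex $K(s,\rho)$ as follows. A $q$-simplex consists of points $x_0,\dots,x_q\in M$, not necessarily distinct, and piecewise smooth paths $e_{ij}$ from $x_i$ to $x_j$ of length at most $s$, where $e_{ji}$ is the reverse of $e_{ij}$. We require each triangle $e_{ij}e_{jk}e_{ki}$ to be contractible in $B(x_i,\rho)$.

Permutations of the vertices act on simplices, and antisymmetrization $\Alt$ is a chain map on real chains. Two vertices $i\neq j$ are \emph{twins} if $x_i=x_j$, the path $e_{ij}$ is constant, and $e_{ik}=e_{jk}$ for all other $k$. A simplex with twins is fixed by a transposition, so $\Alt$ annihilates it.

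\begin{proposition}\label{vanish}
There are $L,\rho\geq1$ and $s\leq1/3$, depending only on $n$, with the following property. Let $M$ be oriented, with $\Ric\geq-1$ and $R\geq L^2$. Let $z$ be the fundamental cycle of any sufficiently fine smooth triangulation with ordered vertices. Then $\Alt z$ is a real boundary in $K(s,\rho)$.
\end{proposition}

\begin{proof}
Take a maximal $\eta/2$-separated set in $M$. Colour it with $N=N(n)$ colours so that centres of the same colour are more than $4\eta$ apart. Put $s_N=\eta/10$. Going downwards, choose $s_{i-1}\leq s_i/2$ so small that Lemma \ref{global} provides $(s_{i-1},s_i/4)$-compressions. Take $L$ large enough for all $i$, and put $\rho_i=2i+1$. We construct chain maps
\[
\Phi_i:C_*(K(s_{i-1},\rho_{i-1});\R)\to C_*(K(s_i,\rho_i);\R)
\]
that are chain homotopic to the inclusions. A simplex has vertices in at most one ball $B=B(x,\eta)$ of colour $i$, so it is enough to describe $\Phi_i$ near one such ball.

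Form $Y$, $Y_0$, $\Gamma$ and the compression $p$ from $B(x,\rho_{i-1}+1)$. Call a point of $Y_0$ \emph{active} if it lies over $B$. Put $Py=p(y)$ for active $y$, and $Py=y$ otherwise. Choose a shortest segment for each unordered pair of points near $Y_0$ at distance at most $s_i$. By using translates, we arrange that each $\Gamma$-orbit of pairs gives only finitely many paths in $M$.

Let $\sigma$ be a simplex with a vertex in $B$. Its edges lie in $B(x,2\eta)$, and its triangles are contractible in $B(x,\rho_{i-1}+1)$. So it has a lift $\tilde\sigma$ to $Y_0$, with vertices $y_0,\dots,y_q$, and the lift is unique up to $\Gamma$. Consider the simplex and the prism
\begin{equation}\label{prism}
(Py_0,\dots,Py_q),\qquad \sum_{k=0}^q(-1)^k(y_0,\dots,y_k,Py_k,\dots,Py_q).
\end{equation}
Their edges are defined as follows. Between $y_a$ and $y_b$ we keep the given edge. Between $y_a$ and $Py_b$, or between $Py_a$ and $Py_b$, we keep the given edge if neither $y_a$ nor $y_b$ is active (the constant path if $a=b$). In all other cases we use the chosen segment. These edges have length at most $s_i$, and all triangles are closed loops in $Y$. Hence \eqref{prism} projects to chains $\Phi(\tilde\sigma)$ and $H(\tilde\sigma)$ of $K(s_i,\rho_i)$.

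As $g$ ranges over $\Gamma$, the chains $\Phi(g\tilde\sigma)$ and $H(g\tilde\sigma)$ take only finitely many values. Define $\Phi_i(\sigma)$ and $H_i(\sigma)$ by applying a fixed right-invariant mean on $\Gamma$. They do not depend on the lift. If $\sigma$ has no vertex in a ball of colour $i$, use \eqref{prism} with $P=\mathrm{id}$ and the given edges; no lift is needed. These definitions are compatible with taking faces. The prism identity therefore gives
\[
\partial H_i+H_i\partial=\Phi_i-\mathrm{id}.
\]

The maps $\Phi_i$ have three further properties.
\begin{itemize}
\item They move vertices by at most $s_i/4$.
\item If $\sigma$ has twins, so does every simplex of $\Phi_i(\sigma)$.
\item If all $n+1$ vertices of an $n$-simplex $\sigma$ lie in a ball $B$ of colour $i$, then every simplex of $\Phi_i(\sigma)$ has twins. Indeed, two of the $Py_a$ coincide, and all edges are chosen segments.
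\end{itemize}

Now let the triangulation be so fine that $z$ lies in $K(s_0,\rho_0)$. Each simplex of $z$ has its vertices within $\eta/2+s_0$ of a centre $x$, say of colour $i$. All simplices obtained from it by $\Phi_{i-1}\cdots\Phi_1$ have their vertices in $B(x,\eta)$. Hence every simplex of $\Phi_N\cdots\Phi_1z$ has twins. This cycle is homologous to $z$ in $K(s_N,\rho_N)$. Applying $\Alt$ finishes the proof.
\end{proof}

We can now prove the first main theorem.

\begin{proof}[Proof of Theorem \ref{main1}]
Passing to a finite cover does not change $\m$ and does not decrease the volumes of unit balls. So we may assume that $M$ is oriented. Take $L,s,\rho$ from Proposition \ref{vanish}, set $\epsilon(n)=L^{-2}$, and replace $g$ by $L^{-2}g$. Now $\Ric\geq-1$, $R\geq L^2$, and unit balls have volume at least $vL^{-n}$.

Let $K$ be the $(n+1)$-skeleton of $K(s,\rho)$. Its edges define a map $F:K^{(1)}\to M$. The boundary of each triangle is an $(x,\rho)$-loop, so Proposition \ref{fill} shows that it has $\FA<b$ for some $b=b(n,v)$.

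Let $K_0\subset K$ consist of the simplices of a very fine barycentric subdivision of a smooth triangulation, with all orderings of their vertices. Extend $F$ to $K_0$ in the obvious way. The cycle $\Alt z$ lies in $K_0$, and $F$ maps it to the nonzero class $[M]\in H_n(M;\R)$. By Proposition \ref{vanish} it is a boundary in $K$. Thus $F_*$ does not factor through $H_n(K;\R)$, and Proposition \ref{extend} forces $\m\leq c(n+1)b$. Scaling back gives $\m(M,g)\leq L^2c(n+1)b$.
\end{proof}

\section{The Case of Bounded Curvature}

In this section we prove Theorem \ref{main2}. The circle bundles of the introduction show that collapse can make every nonzero class in $\pi_2$ large. The collapsing fibres are aspherical, however, and this prevents the same thing from happening in higher degrees.

\begin{proposition}\label{lip}
Let $M_j$ be closed non-aspherical $n$-manifolds with $|\sec|\leq1$ and $\diam\leq D$. After passing to a subsequence, there are $k\geq3$ and homotopically nontrivial maps $\Sp^k\to M_j$ with uniformly bounded Lipschitz constants.
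\end{proposition}

\begin{proof}
We use the equivariant fibration theorem for the orthonormal frame bundles $FM_j$; see \cite{Fuk} and \cite[Sections 1--4]{CFG}. After a uniformly bi-Lipschitz smoothing of the metrics and passage to a subsequence, it provides a closed Riemannian $O(n)$-manifold $Y$ and equivariant fibre bundles $f_j:FM_j\to Y$ with the following properties.
\begin{enumerate}
\item The differentials $df_j$ are uniformly bi-Lipschitz on the orthogonal complements of the fibres, and $|\nabla df_j|\leq C$.
\item Each fibre is a connected infranilmanifold, possibly a point. Its universal cover is uniformly bi-Lipschitz to a simply connected nilpotent Lie group $N$ with a left-invariant metric satisfying $|\sec|\leq C$.
\end{enumerate}

In an orthonormal basis of the Lie algebra, the scalar curvature of $N$ is $-\frac14\sum c_{abc}^2$. So the structure constants $c_{abc}$ are bounded. The differential of $\exp$ and its inverse are polynomials in $\operatorname{ad}$. The logarithm of the endpoint of a path from the identity is a finite sum of iterated integrals of brackets of its velocity. It follows that linear contraction in exponential coordinates is Lipschitz on any ball of fixed radius, with a constant independent of $j$.

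Put $B=Y\times_{O(n)}EO(n)$, a space that does not depend on $j$. The map $f_j$ induces a fibration
\[
M_j\simeq FM_j\times_{O(n)}EO(n)\longrightarrow B
\]
with aspherical fibre. Hence $\pi_k(M_j)\cong\pi_k(B)$ for $k\geq3$.

One of these groups is nonzero. Otherwise the universal cover of $M_j$ would be a finite-dimensional $K(G,2)$ with $G\neq0$, and such a space has homology in infinitely many degrees. This is seen rationally if $G\otimes\mathbf Q\neq0$. If $G$ is torsion, it is seen mod $p$ from a direct summand $\mathbf Z/p^r$ with $1\leq r\leq\infty$.

Fix $k\geq3$ and $0\neq\xi\in\pi_k(B)$. This class is described by a principal $O(n)$-bundle over $\Sp^k$ with an equivariant map to $Y$. Equivalently, it is given by a point $y_0\in Y$ and smooth maps
\[
\beta:D^k\to Y,\qquad h:\Sp^{k-1}\to O(n),\qquad \beta(w)=h(w)y_0\quad\text{for }w\in\Sp^{k-1}.
\]
Lift $\beta$ horizontally along the rays of $D^k$ to a map $\beta_j:D^k\to FM_j$. By (1) and Gronwall's inequality, the $\beta_j$ are uniformly Lipschitz. So are the maps $b_j(w)=h(w)^{-1}\beta_j(w)$ from $\Sp^{k-1}$ to the fibre $f_j^{-1}(y_0)$.

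Since $k\geq3$, the map $b_j$ lifts to the universal cover of the fibre, and the lift has uniformly bounded diameter. Hence there is a uniformly Lipschitz homotopy $b_{j,t}$ in the fibre from $b_j$ to a constant. Extend $\beta_j$ over a collar by $(w,t)\mapsto h(w)b_{j,t}(w)$. The new boundary values lie in a single $O(n)$-orbit, so projection to $M_j$ gives a uniformly Lipschitz map $\Sp^k\to M_j$. Its image in $B$ is described by the same pair $(\beta,h)$. It is therefore homotopically nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $\m(M_j)\to\infty$ along a sequence of such manifolds. Take the maps of Proposition \ref{lip} and smooth them, keeping the Lipschitz constants bounded. Compose them with a fixed smooth map $\Sp^{k-2}\times\Sp^2\to\Sp^k$ of degree one which is constant on the wedge. This gives homotopically nontrivial families of based spheres in $M_j$ with uniformly bounded areas. For large $j$ this contradicts Lemma \ref{contract}(1).
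\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Pass to the universal cover. It is closed, has diameter at most $\pi$, and is not aspherical. If $\sec\leq K$, the Ricci bound gives $|\sec|\leq C(n,K)$, and Theorem \ref{main2} applies after rescaling. If the volume is at least $v$, Bishop--Gromov bounds the volumes of unit balls from below, and Theorem \ref{main1} applies.
\end{proof}

\end{document}
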